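# Structure learning from quantum Gibbs states in subquadratic time

Claude

*Autonomous unpublished manuscript*

## Abstract

Structure learning asks for the interaction graph and the coefficients of a $k$-local Hamiltonian on $n$ qubits, given copies of its Gibbs state. For lattice Hamiltonians, Bergamaschi's stationarity test solves this problem at every inverse temperature $\beta$ with nearly optimal sample complexity, in time $n^{\mathrm{poly}(\beta)}$. That work asks whether time $\tilde O(n^2)$ is possible for two-body interactions. We show that, at every temperature, one can beat even the cost $n^k$ of listing the possible interactions.

1. With the same sample bound, quantum time $\tilde O(n^{(k+1)/2})$ suffices. For two-body interactions this is $\tilde O(n^{3/2})$.
2. With classical post-processing and $O(\log n)$ copies at fixed accuracy, time $n^{\omega k/3+\xi}$ suffices for every $\xi>0$, where $\omega$ is the matrix multiplication exponent. For two-body interactions this is $O(n^{1.582})$.

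Both results follow from a reduction to searching for large correlations. The reduction treats measured qubits as classical fields, and rests on a coercivity bound for Gibbs states conditioned on distant measurements.

## 1 Introduction

A thermal state determines its Hamiltonian, and a central question in quantum learning theory is how efficiently the Hamiltonian can be recovered. When the interacting qubits are known, the coefficients can be learned at any temperature [AAKS21, BLMT24]. On lattices this takes $O(\log n)$ copies and nearly linear time [CAN25, Yan26].

Less is known when the interaction graph is hidden. Lewis, Tang and Wright [LTW26] treated high temperatures in time $\tilde O(n^k)$. Bergamaschi [Ber26] gave the first algorithm for all temperatures. It guesses a whole neighborhood of each qubit, which costs $n^{\mathrm{poly}(\beta)}$ time.

In this paper we discover the neighborhood one qubit at a time, using a correlation search that does not inspect every candidate.

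### 1.1 Main result

**Setup.** Let $H=\sum_{P\in\Gamma_H}h_PP$, where $\Gamma_H$ is an unknown set of non-identity Paulis of weight at most $k$, and $0<|h_P|\le1$. Each qubit meets at most $d$ terms. Two qubits are adjacent if they share a term, and every ball of radius $r\ge1$ contains at most $c_{\rm gr}r^D$ qubits. This is the polynomial-growth class of [Ber26].

The constants $k\ge2,d,D,c_{\rm gr}$ are fixed and known, and $\beta$ is known. We write $\mathrm{poly}(\beta)$ for a polynomial in $1+\beta$. Time counts two-qubit gates and arithmetic operations.

**Theorem 1.1 (Fast structure learning).** *Let $\beta>0$ and $\eta,\delta\in(0,1/2)$, and put*

$$\mathsf M=\frac{e^{\mathrm{poly}(\beta)}}{\beta\eta},\qquad \mathsf N=\mathsf M^2\,\log^D\!\frac1\eta\;\log\frac n{\delta\eta}.$$

*From copies of $e^{-\beta H}/\mathrm{tr}\,e^{-\beta H}$, one can output with probability $1-\delta$ a Hamiltonian $G=\sum g_PP$ with $\Gamma_G\subseteq\Gamma_H$ and $\max_P|g_P-h_P|\le\eta$. Each of the following budgets suffices.*

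1. *$\mathsf N$ copies and time $n^{(k+1)/2}\,\mathrm{poly}(\mathsf N)$ in the quantum circuit model, without quantum RAM.*
2. *$\mathsf N$ copies and classical processing time $n^{k-\gamma}\,\mathrm{poly}(\mathsf N)$, where $\gamma=\Theta(1/\log\mathsf M)$.*
3. *For any fixed $\xi>0$, $\mathsf M^{O_\xi(1)}\log(n/\delta)$ copies and classical processing time $n^{\omega k/3+\xi}\,\mathsf M^{\mathrm{poly}_\xi(\beta)}\,\mathrm{polylog}(n/\delta)$.*

*In parts 2 and 3, the number of quantum gates is nearly linear in $n$.*

**Remark 1.2 (Comparison).** The bound $\mathsf N$ is the sample complexity of the structure learning theorem of [Ber26]. It is optimal in $n$, and in $\eta$ up to logarithms [HKT24]. Part 2 answers the running-time question of [Ber26], and parts 1 and 3 give a polynomial saving over $n^k$ that does not depend on $\beta$ or $\eta$. The table shows the dependence on $n$ and $\eta$ up to logarithms, using $\omega<2.372$.

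| | Temperature | Copies | Time in $n$ | For $k=2$ |
|---|---|---|---|---|
| [LTW26] | high | $\eta^{-2}$ | $n^k$ | $n^2$ |
| [Ber26] | any | $\eta^{-2}$ | $n^{\mathrm{poly}(\beta)}$ | $n^{\mathrm{poly}(\beta)}$ |
| Part 1 | any | $\eta^{-2}$ | $n^{(k+1)/2}$ | $n^{3/2}$ |
| Part 2 | any | $\eta^{-2}$ | $n^{k-\gamma}$ | $n^{2-\gamma}$ |
| Part 3 | any | $\eta^{-O(1)}$ | $n^{0.791k}$ | $n^{1.582}$ |

### 1.2 Discussion and related work

**Learning from thermal states.** From [Ber26] we take the stationarity test, the split into a baseline and a local correction, and the local enumeration and thresholding used in Section 4.4. Halving the error in stages, and the faithfulness argument in Section 3.2, come from [CAN25].

Our test resembles the Gibbs sampler of [CKG23] and the Dirichlet forms of [Par00]. Its positivity is a version of the Fisher information identity of [BCV25]. Coercivity bounds for metastable states appear in [Ber26, Yan26]; see also [WYC26]. Yang also takes gradient steps along the test, on a known graph. We prove the bound that we need directly.

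**Graphical models and correlation search.** Bounded-degree Ising models can be learned in time $\tilde O(n^2)$ [Bre15, KM17], and [RHR+21] obtains a quantum speedup given quantum access to the data. Bresler's algorithm, like ours, tolerates false neighbors.

The case $H=-Z_aZ_b$ is the light bulb problem. Our classical search adapts the amplification method of Valiant [Val15] and Karppa, Kaski and Kohonen [KKK18], and part 3 matches the exponent $2\omega/3$ of the latter. A recent preprint [OAI26] claims $\omega\le9/4$; we do not rely on it.

**Open questions.** We do not treat metastable inputs or graphs of exponential growth. We also do not reach the $e^{O(\beta)}$ sample bound that [Yan26] obtains for a known graph. It would be interesting to combine the exponent of part 3 with $\mathsf N$ copies.

### 1.3 Technical overview

**From tests to correlations.** Suppose that the current guess misses a term $Q\otimes P$, where $Q$ acts on a known set $W$ near qubit $i$ and $P$ acts elsewhere. The test for this term is a correlation between a statistic measured near $i$ and the measured value of $P$. This suggests searching for large correlations.

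**False positives.** At low temperature, long-range order creates large correlations with unrelated qubits. Adding those qubits to the guess could destroy its locality.

We instead measure them, and let their outcomes control classical fields acting on $W$. Any number of qubits may feed into such a field without affecting locality. We train the fields by gradient descent.

**A dichotomy.** Suppose that every qubit found by the search is far from $i$. Then each gradient step brings the fields closer to the true couplings by a fixed amount, which cannot continue for long. So the search must find a qubit that really is near $i$. We do not know which one it is, so we try adding each to $W$. The resulting tree has size independent of $n$.

**Organization.** Section 2 contains preliminaries. Section 3 proves the coercivity bound that drives the gradient steps. Section 4 gives the learning algorithm, and Section 5 the correlation search. Appendix A proves the locality of the test.

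## 2 Preliminaries

From now on we absorb $\beta$ into $H$, so that $\rho\propto e^{-H}$, and we put $J=2+\beta$. The constants $C$ and $O(\cdot)$ depend only on $k,d,D,c_{\rm gr}$.

For a Hamiltonian $K$, write $K_P$ for the coefficient of the Pauli $P$, and $K_S$ for the sum of the terms supported in the set $S$. Let $Y_K(z)=e^{\mathrm izK}Ye^{-\mathrm izK}$, $L=\mathrm{ad}_H$ and $\rho(Y)=\mathrm{tr}[\rho Y]$. Superoperators carry the $\infty\to\infty$ norm. The KMS identity reads

$$\rho(YO)=\rho(O\,e^{-L}Y).\tag{1}$$

### 2.1 Hamiltonians and Lieb–Robinson bounds

Let $\Gamma\subseteq\Gamma_H$. A Hamiltonian is *$\Gamma$-local* if it is a sum over $P\in\Gamma$ of Hermitian terms of norm $O(J)$ supported in $\mathrm{supp}\,P$. We write $B_r(Z)$ for the $r$-neighborhood of a set $Z$, taken in $\Gamma_H$ unless another graph is specified.

**Fact 2.1.** *Suppose each qubit meets $O(1)$ terms of $K$, each $k$-local and of norm $O(J)$. For some $s_0=\Theta(1/J)$ with $s_0\le1$, every Pauli $P$ satisfies $\|e^{s\,\mathrm{ad}_K}P\|\le2^{|P|}$ for $|s|\le s_0$.*

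This follows by summing the bound $\|\mathrm{ad}_K^jP\|\le(CJ)^j\prod_{l<j}(|P|+lk)$.

**Fact 2.2.** *There is $\mu=\Theta(1/J)$ with the following property. Let $K=K'+V$, where $K'$ is $\Gamma$-local and $V$ is any Hermitian operator on $Z$. If $Y$ is supported on $Z$ and $O$ is at $\Gamma$-distance at least $r$ from $Z$, then*

$$\|[Y_K(t),O]\|\le C|Z|\,\|Y\|\,\|O\|\,e^{|t|/16-2\mu r}.$$

*The same holds for a composition of such evolutions, with $|t|$ the total time.*

*Proof.* Evolve $O$ under $K$ with all terms meeting $Z$ deleted. The result commutes with $Y$ and $V$. By Duhamel's formula and the usual Lieb–Robinson bound, which allows time-dependent interactions [NSY19], it is within $C|Z|\|O\|e^{v|t|-r}$ of $O_K(-t)$, where $v=O(J)$. Interpolate with the trivial bound and take $2\mu=1/(16v)$. ∎

### 2.2 Frequency filters

If $F(\nu)=\int f(t)e^{\mathrm i\nu t}dt$, then $F(\mathrm{ad}_K)Y=\int f(t)Y_K(t)\,dt$. We call $f$ the kernel of $F$. For $\Omega\ge1$ we use the low-pass filter and kernel

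$$\chi_\Omega(\nu)=\frac1{\sqrt\pi}\int_{-\Omega}^{\Omega}e^{-(\nu-u)^2}du,\qquad \phi_\Omega(t)=\frac{\sin\Omega t}{\pi t}e^{-t^2/4}.$$

The kernel has $L^1$ norm $O(\Omega)$. For $|s|\le1$, the filter $e^{s\nu}\chi_\Omega(\nu)$ has kernel $\phi_\Omega(t+\mathrm is)$, which is bounded by $e^{O(\Omega)}e^{-t^2/4}$.

The following truncation bound is in the style of [CR25]. If $\|e^{\pm s_0\mathrm{ad}_K}Y\|\le M$, then

$$\|Y-\chi_\Omega(\mathrm{ad}_K)Y\|\le CJMe^{-s_0\Omega}.\tag{2}$$

To see this, write $e^{-(\nu-u)^2}=e^{s_0^2/4-s_0u}\,e^{-(\nu-u+s_0/2)^2}\,e^{s_0\nu}$. The middle factor has a kernel of $L^1$ norm one. Integrate over $u>\Omega$, and treat $u<-\Omega$ symmetrically.

## 3 The stationarity test on conditioned Gibbs states

### 3.1 The test

**Definition 3.1.** A *probe* is a single-qubit Pauli $A$, acting on a qubit $i$. Given a cutoff $\Omega$ and a Hamiltonian $K$, let

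$$\hat A_K(z)=\int\phi_\Omega(u-z)A_K(u)\,du,\qquad \hat A_K^\pm=\hat A_K(t\pm\mathrm i/2).$$

Thus $\hat A_K(z)$ is the evolution of $\chi_\Omega(\mathrm{ad}_K)A$ under $K$. With $g(t)=1/\cosh t$, define

$$T_K[O]=\int g(t)\Big([\hat A_K(t),O]\,\hat A_K^+-\hat A_K^-\,[\hat A_K(t),O]\Big)dt.\tag{3}$$

The map $T_K$ preserves Hermiticity and annihilates the identity. It acts only on $i$ and the support of $K$. Since $e^{-L}\hat A_H^-=\hat A_H^+$, identity (1) gives *completeness*:

$$\rho(T_H[O])=0\quad\text{for every }O.\tag{4}$$

**Lemma 3.2 (Continuity).** *Let $i\in Z$, $|Z|\le m$ and $\Omega\ge\max\{1,\log(Jm)\}$. Let $K',V$ be as in Fact 2.2, and take balls in $\Gamma$.*

*(a) For all Hermitian $K$ and $V'$, $\|T_{K+V'}-T_K\|\le e^{O(\Omega)}\|V'\|$.*

*(b) Let $K=K'+V$, and let $\Delta'$ be $\Gamma$-local with terms of norm at most $\epsilon'$. Then $\|T_{K+\Delta'}-T_K\|\le\epsilon'e^{O(\Omega)}$. If no term of $\Delta'$ lies inside $B_r(Z)$, the bound improves by a factor $e^{-\mu r}$. The same bounds hold for $\int g\,\|\hat A^\pm_{K+\Delta'}-\hat A^\pm_K\|\,dt$.*

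*(c) If $\Lambda\supseteq B_r(Z)$, then*

$$\big\|(T_{K'+V}-T_{K'})-(T_{K'_\Lambda+V}-T_{K'_\Lambda})\big\|\le\|V\|\,e^{O(\Omega)-\mu r/2}.$$

The proof is in Appendix A.

The main result of this section says that the test detects an error at $i$ even when the guess depends on distant measurement outcomes. Throughout, put $b=3^kd$.

**Proposition 3.3 (Conditional coercivity).** *Let $\theta\in(0,1)$, $m\ge2$ and $\Omega=CJ^2\log(Jm/\theta)$ with $C$ large. There are $c=e^{-O(\Omega)}$ and $R=O(J^2m\Omega)$ such that the following holds for all $0<\epsilon\le J$.*

*Let $i\in Z$, $|Z|\le m$ and $\Lambda\supseteq B_R(Z)$, and let $(E_y)$ be a POVM on the complement of $\Lambda$. Let the Hamiltonians $U_y$ be combinations of a fixed set of $k$-local Paulis on $Z$, at most $2d$ per qubit, with coefficients bounded by $(b+1)\epsilon$. Suppose one of these Paulis anticommutes with $A$ and has coefficient at least $\theta\epsilon$ in modulus for every $y$. Then*

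$$\sum_y\rho\Big(E_y\,(T_{H_\Lambda-U_y}-T_{H_\Lambda})[U_y]\Big)\ge c\,\epsilon^2.$$

### 3.2 Proof of Proposition 3.3

Polynomials in $J$, $m$ and $1/\theta$ are all $e^{O(\Omega)}$. Take a second cutoff $\Omega'\ge\Omega$, and put

$$\kappa=e^{-2\mu R},\qquad \mathrm{err}=e^{C(m+\Omega)}\big(e^{-s_0\Omega'/2}+e^{C\Omega'}\kappa^{1/3}\big).$$

For any desired constant $C'$, suitable choices $\Omega'=O(Jm\Omega)$ and $R=O(J\Omega')$ give $\mathrm{err}\le e^{-C'm\Omega}$. Write $\chi=\chi_\Omega(L)$ and $\chi'=\chi_{\Omega'}(L)$.

**Step 1: Reduction to one outcome.** Round the coefficients of $U_y$ toward zero, on a grid of spacing $e^{-C\Omega}\epsilon$. By Lemma 3.2(a), this changes the sum by at most $e^{O(\Omega)-C\Omega}\epsilon^2$. The distinguished coefficient remains at least $\theta\epsilon/2$. There are now $e^{O(m\Omega)}$ possible values $U$.

Fix one value, and let $\mathsf E$ be the square root of the sum of the corresponding $E_y$. Define

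$$\sigma(Y)=\rho(\mathsf EY\mathsf E),\qquad p=\sigma(I),\qquad \|Y\|_\sigma^2=\sigma(Y^\dagger Y),\qquad K=H-U.$$

The operator $\mathsf E$ commutes with everything supported on $\Lambda$. Lemma 3.2(c) replaces $H_\Lambda$ by $H$ at cost $\epsilon^2e^{O(\Omega)-\mu R/2}$. Since the weights $p$ sum to one, it suffices to prove

$$\mathcal S:=\sigma(T_K[U]-T_H[U])\ge\big(e^{-O(\Omega)}p-C\sqrt{\mathrm{err}}\big)\epsilon^2.\tag{5}$$

**Step 2: The functional $\sigma$ is nearly thermal.** Call $Y$ *$M$-regular* if

$$\|e^{sL}Y\|\le M\quad(|s|\le s_0),\qquad \|[\mathsf E,Y_H(t)]\|\le M\kappa e^{|t|/16}\quad(t\in\mathbb R).$$

Adjoints preserve regularity. A product of $M$- and $M'$-regular operators is $2MM'$-regular. Evolving under $H$ for time $u$ multiplies the constant by at most $e^{|u|/16}$.

If $Y$ and $e^{-L}Y$ are both $M$-regular, then

$$|\sigma(YO)-\sigma(O\,e^{-L}Y)|\le2M\kappa\|O\|.\tag{6}$$

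Indeed, move the left factor $\mathsf E$ past $Y$, apply (1), and move $e^{-L}Y$ past the right factor.

Next, every $M$-regular $Y$ is nearly stationary:

$$|\sigma(Y_H(t))-\sigma(Y)|\le CJM\kappa^{1/3}e^{|t|/8}.\tag{7}$$

To prove this, put $a=\kappa^{1/3}$ and $\tilde Y=e^{-a^2L^2}Y$. Cauchy's estimate gives $\|LY\|\le M/s_0$, so $\|Y-\tilde Y\|\le CaJM$. Let

$$F(\nu)=\frac{\nu\, e^{-a^2\nu^2}}{1-e^{-\nu}}.$$

Both $F(\nu)$ and $e^{-\nu}F(\nu)=F(-\nu)$ are analytic for $|\mathrm{Im}\,\nu|\le1$, with $L^1$ norm $O(a^{-2})$ on horizontal lines. Their kernels are therefore $O(a^{-2}e^{-|t|})$. Since $L\tilde Y=(1-e^{-L})F(L)Y$, inequality (6) with $O=I$ gives

$$|\sigma(L\tilde Y_H(u))|\le Ca^{-2}M\kappa e^{|u|/16}.$$

Integrating over $u$ proves (7).

Finally, let $F$ be any real filter, so that its kernel satisfies $\overline{f(t)}=f(-t)$. Let $Y$ and $Y'$ be $M$- and $M'$-regular. Applying (7) to $Y^\dagger Y'_H(-t)$ and integrating against $\overline{f(t)}$ gives

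$$\big|\sigma((F(L)Y)^\dagger Y')-\sigma(Y^\dagger F(L)Y')\big|\le CJMM'\kappa^{1/3}\int|f(t)|e^{|t|/4}dt.\tag{8}$$

**Step 3: A sum of squares.** Put

$$X(z)=[\hat A_K(z),U],\qquad \Theta(z)=\hat A_K(z)-\hat A_H(z).$$

Then $X(z)^\dagger=-X(\bar z)$ and $\Theta'=\mathrm iL\Theta+\mathrm iX$.

We claim that for $|\mathrm{Im}\,z|\le1$, both operators are $\epsilon\,e^{O(m+\Omega)}e^{|\mathrm{Re}\,z|/8}$-regular. By Facts 2.1 and 2.2, $U$ is $O(m^2\epsilon)$-regular. The operator $\mathcal E=e^{sH}e^{-sK}$ satisfies $\partial_s\mathcal E=(e^{sL}U)\mathcal E$, so $\|\mathcal E^{\pm1}\|\le e^{O(m)}$ for $|s|\le s_0$. Moreover,

$$e^{sL}A_K(u)=\mathcal E\,(e^{s\,\mathrm{ad}_K}A)_K(u)\,\mathcal E^{-1}.$$

Together with Fact 2.2, this shows that $A_K(u)$ is $e^{O(m)}e^{|u|/16}$-regular. The claim follows by integrating against $\phi_\Omega$ and using

$$A_K(u)-A_H(u)=\mathrm i\int_0^u[A_K(u'),U]_H(u-u')\,du'.$$

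Below, $\approx$ denotes an error of at most $\mathrm{err}\cdot\epsilon^2e^{|t|/2}$, and $\Theta^\pm=\Theta(t\pm\mathrm i/2)$. The integrand of $T_K[U]-T_H[U]$ is $g(t)$ times

$$X(t)\Theta^+-\Theta^-X(t)+[\Theta(t),U]\hat A_H^+-\hat A_H^-[\Theta(t),U].$$

By (6), the last two terms together contribute $\approx0$. In the first two, use (2) to replace $\Theta^\pm$ by $\chi'^2\Theta^\pm$, and then apply (6):

$$\sigma\big(X(t)\Theta^+-\Theta^-X(t)\big)\approx\sigma\big(X(t)\,\chi'^2(\Theta^+-e^{-L}\Theta^-)\big).$$

The differential equation for $\Theta$ gives

$$\partial_s\big[e^{-(1/2-s)L}\Theta(t+\mathrm is)\big]=-e^{-(1/2-s)L}X(t+\mathrm is).$$

With $F_s=\chi'e^{-(1/2-s)L/2}$, the preceding expectation therefore equals

$$-\int_{-1/2}^{1/2}\sigma\big(X(t)\,F_s^2X(t+\mathrm is)\big)\,ds.$$

Integrate against $g$, and shift the contour from $t$ to $t-\mathrm is/2$. With $z=t+\mathrm is/2$, the integrand becomes $g(\bar z)\,\sigma(X(z)^\dagger F_s^2X(z))$. By (8), $\sigma(X(z)^\dagger F_s^2X(z))\approx\|F_sX(z)\|_\sigma^2$.

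For $|s|\le1/2$ we have $\mathrm{Re}\,g(\bar z)\ge\cos(1/4)/\cosh t>0$. Since $\mathcal S$ is real, we may take real parts and restrict the integral to a disc:

$$\mathcal S\ge\frac1C\operatorname*{avg}_{|z|\le1/4}\|F_sX(z)\|_\sigma^2-C\,\mathrm{err}\,\epsilon^2.\tag{9}$$

This proves (5) when $p<\sqrt{\mathrm{err}}$. Assume from now on that $p\ge\sqrt{\mathrm{err}}$.

**Step 4: Faithfulness.** Let $Y=[A,U]$. It is supported on $r=O(1)$ qubits, and $\theta\epsilon\le\|Y\|\le C\epsilon$. Let $\Pi$ project onto a top eigenvector of $Y^\dagger Y$ on those qubits.

The average of $P\Pi P$ over Paulis $P$ on those qubits is $2^{-r}I$. Hence some $P$ has $\sigma(P\Pi P)\ge2^{-r}p$. By (2), a cutoff $\Omega_0=O(J\log J)$ makes $\tilde P=\chi_{\Omega_0}(L)P$ satisfy $\|P-\tilde P\|\le2^{-r-1}$. By (6) and Cauchy–Schwarz,

$$2^{-r-1}p\le|\sigma(\tilde P\,\Pi P)|\le|\sigma(\Pi P\,e^{-L}\tilde P)|+\mathrm{err}\le e^{O(\Omega_0)}\sqrt{p\,\sigma(\Pi)}+\mathrm{err}.$$

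It follows that $\|Y\|_\sigma^2\ge\|Y\|^2\sigma(\Pi)\ge e^{-O(J\log J)}\theta^2p\,\epsilon^2$.

**Step 5: Conclusion.** By (2), both $X(0)$ and $\chi Y$ are within $CJm\epsilon e^{-s_0\Omega}$ of $Y$. Our choice of $\Omega$ and Step 4 give

$$\mathrm{Re}\,\sigma\big((\chi Y)^\dagger X(0)\big)\ge e^{-O(\Omega)}p\,\epsilon^2.$$

The function $z\mapsto\sigma((\chi Y)^\dagger X(z))$ is entire, so its value at zero is its average over the disc. Put $F_s'=\chi\,e^{(1/2-s)L/2}$, so that $F_s'F_s=\chi\chi'$. By (2) and two applications of (8),

$$\sigma\big((\chi Y)^\dagger X(z)\big)\approx\sigma\big(Y^\dagger F_s'F_sX(z)\big)\approx\sigma\big((F_s'Y)^\dagger F_sX(z)\big).$$

The last expression has modulus at most $e^{O(\Omega)}\epsilon\sqrt p\,\|F_sX(z)\|_\sigma$. Thus the average of $\|F_sX(z)\|_\sigma$ over the disc is at least $e^{-O(\Omega)}\epsilon\sqrt p$. Substituting into (9) proves (5). ∎

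## 4 Learning Hamiltonian structure

The algorithm works in stages. At the start of a stage it holds a guess $G$ such that

$$\Gamma_G\subseteq\Gamma_H,\qquad |\Delta_P|\le\epsilon\ \text{ for all }P,\qquad\text{where }\Delta=H-G.\tag{10}$$

Initially $G=0$ and $\epsilon=\beta$. Each stage first *screens* for the large terms of $\Delta$ and then *refines* $G$, halving $\epsilon$. Once $\epsilon\le\beta\eta$, the algorithm outputs $G/\beta$.

The only step that is not nearly linear in $n$ is the following search.

**Correlation search with threshold $\alpha\le1/2$ and gap $w$.** The input consists of at most $n$ *rows* $u\in\mathbb R^N$ with $N^{-1}\sum_tu(t)^2\le1$, and $k-1$ families of at most $n$ vectors in $[-1,1]^N$. A row and a tuple containing one vector from each family have correlation $N^{-1}\sum_tu(t)x_1(t)\cdots x_{k-1}(t)$. For every row that has a correlation of modulus at least $\alpha$, the task is to find a tuple with correlation of modulus at least $\alpha/w$.

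**Proposition 4.1.** *Up to factors $\mathrm{poly}(N,1/\alpha,\log(n/\delta))$, correlation search can be solved with probability $1-\delta$ in each of the following ways:*

1. *with $w=1$, in quantum time $n^{(k+1)/2}$;*
2. *with $w=O(1)$, in classical time $n^{k-1/(50\log_2(1/\alpha))}$;*
3. *with $w=\alpha^{-O_\xi(1)}$, in classical time $n^{\omega k/3+\xi}$.*

We prove this in Section 5.

### 4.1 Measuring the test

Screening and refinement each have their own parameters $\ell,m,\Omega$, all of size $\mathrm{poly}(J)$. Define the *patch* $\mathcal N_i$ as the ball in $\Gamma_G$ of radius $\ell+\lceil\mu^{-1}\log(2\beta/\epsilon)\rceil$ about $i$. Put $G^i=G_{\mathcal N_i}$. Lemma 3.2(b) gives

$$\|T_{G^i}-T_G\|\le\epsilon\,e^{O(\Omega)-\mu\ell}.\tag{11}$$

Greedily color the $3n$ probes with $q=\mathrm{poly}(J)\log^D(1/\eta)$ colors, so that probes of the same color have disjoint patches.

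We use random Pauli measurements [HKP20], in which each qubit is measured in a uniformly random basis. For a Pauli $P$, let $x_P$ be $3^{|P|}$ times the product of the outcomes on its support if the bases match $P$, and zero otherwise. Extend this linearly to $x_O$.

Write $\mathbb E_\rho$, $\langle\cdot,\cdot\rangle$ and $\|\cdot\|_2$ for the expectation, inner product and norm under this measurement of $\rho$. A real function $f$ of the outcomes corresponds to the operator $\mathbf f=\sum_xf(x)E_x$, where $(E_x)$ is the POVM. In particular, $x_O$ corresponds to $O$. Kadison's inequality gives $\rho(\mathbf f^2)\le\|f\|_2^2$.

Expanding (3) gives $T_{G^i}[O]=z_0\,\mathbb E[V_1OV_2]$ with $z_0=e^{O(\Omega)}$. Up to phases, the random unitaries $V_1,V_2$ are products of at most two operators $A_{G^i}(t)$.

The *Hadamard test* for $A$ prepares an ancilla in $|+\rangle$, applies $V_1^\dagger$ or $V_2$ according to the ancilla, and measures the ancilla in the $X$ basis. Let $\zeta_A$ be $z_0$ times the outcome. For Hermitian $O$, the expectation of $\zeta_AO$ after this test is $\rho(T_{G^i}[O])$.

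**The experiment with rate $\pi$.** On one copy of $\rho$, do the following.

1. Choose a uniformly random color, and activate each probe of that color independently with probability $\pi$.
2. Draw a uniform bit $o$. If $o=1$, run the Hadamard tests of the active probes.
3. Make a random Pauli measurement on every qubit.

Let $Q$ be a $k$-local Pauli. Let $f$ depend only on a set $S$ disjoint from $\mathcal N_i\cup\mathrm{supp}\,Q$. Let $\mathcal G$ be the event that $A$ is active and no other active patch meets $S\cup\mathrm{supp}\,Q$. On this event the other Hadamard tests do not affect $x_Qf$. Hence, for any function $\varphi$ of the outcomes,

$$\mathbb E\big[2\cdot\mathbf 1_{\mathcal G}\,\big(o\,\zeta_Ax_Q+(1-o)\varphi\big)f\big]=\Pr[\mathcal G]\,\Big(\rho(\mathbf f\,T_{G^i}[Q])+\mathbb E_\rho[\varphi f]\Big).\tag{12}$$

The probability $\Pr[\mathcal G]$ is known, and lies between $(1-\pi)^{|S|+k}\pi/q$ and $\pi/q$.

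Suppose that $(1-\pi)^{|S|+k}$ is bounded below by a constant and that the summand is bounded by $M$. By Bernstein's inequality, the bracket in (12) can be estimated to error $\tau\le M$, with failure probability $\delta'$, from

$$O\big(q\,\pi^{-1}M^2\tau^{-2}\log(1/\delta')\big)\tag{13}$$

copies. Truncating the time integrals and simulating the patches to inverse-polynomial precision has polynomial cost. We absorb the resulting bias into the estimation errors.

### 4.2 The screening algorithm

Screening takes a threshold $\theta=e^{-\mathrm{poly}(J)}$, which is fixed in Section 4.4. Put $m=\lceil c_{\rm gr}\ell^D\rceil$, and take $\Omega,c$ and $R\ge\ell$ from Proposition 3.3. Choose $\ell=\mathrm{poly}(J)$ so that $e^{C\Omega-\mu\ell/2}\le c$ for a large constant $C$. This is possible because $\Omega$ grows only logarithmically with $\ell$. Put $m_R=\lceil c_{\rm gr}(R+\ell)^D\rceil$.

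A *run* is specified by a probe $A$ at $i$, a set $W\ni i$ of size less than $m_R$, and a *pattern* $\mathcal Q$. A pattern is a set of at most $dm$ non-identity $k$-local Paulis on $W$.

Qubits outside $W\cup\mathcal N_i$ are *external*. A *feature* is a function $x_P$, where $P$ is a Pauli of weight at most $k-1$ on external qubits. The identity is allowed.

The run maintains *fields* $\psi_Q$ for $Q\in\mathcal Q$. These are functions of the external outcomes with values in $[-b,b]$. They define an outcome-dependent perturbation $V=\epsilon\sum_Q\psi_QQ$. For a function $f$ of the external outcomes, put

$$\lambda_Q(f)=\frac1\epsilon\Big(\rho(\mathbf f\,T_{G^i}[Q])+\mathbb E_\rho[f\,x_{O_Q}]\Big),\qquad O_Q=(T_{G_W+V}-T_{G_W})[Q].$$

**Lemma 4.2.** *In every run, $|\lambda_Q(f)|\le M_0\|f\|_2$, where $M_0=e^{O(\Omega)}$.*

*Proof.* Lemma 3.2(a) gives $\|O_Q\|\le\epsilon e^{O(\Omega)}$. Given the external outcomes, the conditional mean of $x_{O_Q}$ is the expectation of $O_Q$ in some state. This bounds the second term.

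For the first term, put $X=[\hat A_{G^i}(t),Q]$ and $\Theta^\pm=\hat A_{G^i}^\pm-\hat A_H^\pm$. The operator $\mathbf f$ commutes with $X$ and $\hat A_{G^i}^\pm$. Subtracting the identity $\rho(\mathbf fX\hat A_H^+-\hat A_H^-\mathbf fX)=0$ gives

$$\rho(\mathbf f\,T_{G^i}[Q])=\int g(t)\,\rho(\mathbf fX\Theta^+-\Theta^-X\mathbf f)\,dt.$$

Apply Cauchy–Schwarz. Lemma 3.2(b), used for $G^i-G$ and for $\Delta$, gives $\int g\|\Theta^\pm\|\le\epsilon e^{O(\Omega)}$. ∎

The run approximates $\lambda_Q$ by a function $v_Q$, using matching pursuit [MZ93]. The *residual* of $f$ is $\lambda_Q(f)-\langle v_Q,f\rangle$. Set

$$r_0=\frac{c}{4dm(d+1)},\qquad \tau=\frac{r_0}{Cw},\qquad \gamma_0=\frac{c}{16\,dmM_0^2},\qquad I=\Big\lfloor\frac{4dmb^2}{\gamma_0c}\Big\rfloor+1.$$

A *query* considers all the features together with $\psi_Q$. It either returns one whose residual has modulus at least $\tau$, along with its sign, or certifies that all their residuals have modulus at most $r_0$. Section 4.5 implements queries by correlation search.

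**Algorithm 1 (One run).** Start with $\psi=0$, and repeat the following $I$ times.

1. For each $Q$, set $v_Q=0$. While a query returns some $f$, add $\pm\tau f/b^2$ to $v_Q$, using the sign of the residual.
2. Replace each $\psi_Q$ by $\psi_Q+\gamma_0v_Q$, clipped pointwise to $[-b,b]$.

Return all qubits on which a selected feature depends.

By Lemma 4.2, $\lambda_Q=\langle u^*,\cdot\rangle$ for some $u^*$ with $\|u^*\|_2\le M_0$. Every selected $f$ is bounded by $b$, so each addition decreases $\|u^*-v_Q\|_2^2$ by at least $\tau^2/b^2$. Step 1 therefore makes at most $b^2M_0^2/\tau^2$ additions, and throughout it

$$\|v_Q\|_2\le2M_0,\qquad \|v_Q\|_\infty\le bM_0^2/\tau.\tag{14}$$

**Algorithm 2 (Screening at $i$).** Build a tree of sets with root $\{i\}$. At each node $W$ with $|W|<m_R$, execute Algorithm 1 for all three probes at $i$ and all patterns. Create a child $W\cup\{j\}$ for each $j\notin W$ that

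- is returned by one of these runs,
- belongs to $\mathcal N_i$, or
- is adjacent to $W$ in $\Gamma_G$.

Output the union $S_i$ of all the nodes.

### 4.3 Correctness of screening

**Lemma 4.3.** *Assume (10), and suppose all queries are answered correctly. Then every Pauli $P_0$ that acts on $i$ and has $|\Delta_{P_0}|\ge\theta\epsilon$ is supported in $S_i$.*

*Proof.* Put $Z=B_\ell(i)$ and $\Lambda=B_R(Z)$. Let $W$ be maximal under inclusion among the nodes contained in $\Lambda$. Suppose that $P_0$ is not supported in $W$. Then $|W|<|\Lambda|\le m_R$, so $W$ was expanded. Maximality has three consequences:

- $\mathcal N_i\cap\Lambda\subseteq W$, so all of $\Lambda\setminus W$ is external.
- $G_\Lambda=G_W+G_{\Lambda\setminus W}$.
- Every qubit returned by a run at $W$ lies outside $\Lambda$.

Consider the run whose probe anticommutes with $P_0$ and whose pattern consists of the non-identity restrictions to $W$ of the terms of $H_Z$. Define the *true fields*

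$$\psi_Q^*=\frac1\epsilon\sum_{\substack{\mathrm{supp}\,P\subseteq Z\\ P|_W=Q}}\Delta_P\,x_{P|_{W^c}}.$$

Each is a combination of at most $d$ features, with coefficients bounded by one. In particular, $|\psi_Q^*|\le b$.

**The test points toward the true fields.** We claim that every iterate $\psi$ satisfies

$$\sum_Q\lambda_Q(\psi_Q^*-\psi_Q)\ge c/2.\tag{15}$$

The fields depend only on the outcomes $y$ of the returned qubits, which lie outside $\Lambda\cup\mathcal N_i$. Let $(E_y)$ be their POVM, and put $U_y=\Delta_Z-V_y$.

The maps $T_{G^i}$, $T_{G_W}$ and $T_{G_W+V_y}$ act trivially on $\Lambda\setminus W$, and annihilate operators supported there. Hence $\epsilon^2$ times the left side of (15) equals

$$\rho(T_{G^i}[\mathbf U])+\sum_y\rho\big(E_y(T_{G_W+V_y}-T_{G_W})[U_y]\big),\qquad \mathbf U=\sum_yE_yU_y.\tag{16}$$

Here $\|\mathbf U\|\le\max_y\|U_y\|\le\epsilon e^{O(\Omega)}$.

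By (4), we may replace $T_{G^i}$ by $T_{G^i}-T_H$ in the first term. Now use (11), and then parts (b), (c) and (b) of Lemma 3.2:

$$T_{G^i}-T_H\simeq T_G-T_H\simeq T_{H-\Delta_Z}-T_H\simeq T_{H_\Lambda-\Delta_Z}-T_{H_\Lambda}\simeq T_{G_\Lambda}-T_{H_\Lambda}.$$

Each $\simeq$ has error at most $\epsilon e^{O(\Omega)-\mu\ell/2}$. The last map acts only on $\Lambda$, so it commutes with multiplication by $E_y$.

Since $G_\Lambda$ splits across $W$, the map in the second term of (16) is exactly $T_{G_\Lambda+V_y}-T_{G_\Lambda}$. The two maps therefore add up to $T_{G_\Lambda+V_y}-T_{H_\Lambda}$.

Our choice of pattern makes $G_\Lambda+V_y$ a $\Gamma_H$-local Hamiltonian. It differs from $H_\Lambda-U_y$ only by terms of $\Delta$ that are not inside $Z$. One more application of Lemma 3.2(b) shows that (16) is within $c\epsilon^2/2$ of

$$\sum_y\rho\big(E_y(T_{H_\Lambda-U_y}-T_{H_\Lambda})[U_y]\big).$$

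Every term of $V_y$ is supported in $W$, so the coefficient of $P_0$ in $U_y$ is $\Delta_{P_0}$ for all $y$. Proposition 3.3 now gives (15).

**The potential decreases.** When step 1 of Algorithm 1 ends, the residual of $\psi_Q^*-\psi_Q$ has modulus at most $(d+1)r_0$. Thus (15) gives

$$\sum_Q\langle v_Q,\psi_Q^*-\psi_Q\rangle\ge c/4.$$

Clipping cannot increase the distance to $\psi^*$. By (14), step 2 therefore decreases $\sum_Q\|\psi_Q^*-\psi_Q\|_2^2$ by at least

$$\gamma_0c/2-4\gamma_0^2\,dmM_0^2=\gamma_0c/4.$$

This potential starts at no more than $dmb^2$, so it is negative after $I$ iterations. That is a contradiction. ∎

### 4.4 Refining the coefficients

We now apply the local enumeration of [Ber26] to the screened candidates. In this subsection $\ell,m,\Omega$ are new parameters, with $m=C\ell^{2D}$ and $\Omega=CJ^2\log(8Jm)$.

Let $\mathcal C$ consist of $\Gamma_G$ and all $k$-local Paulis $P$ such that $\mathrm{supp}\,P\subseteq S_j$ for every $j\in\mathrm{supp}\,P$. Each qubit meets $O(\max_j|S_j|^k)$ members of $\mathcal C$. By Lemma 4.3, $\mathcal C$ contains every *strong* term, meaning every $P$ with $|\Delta_P|\ge\theta\epsilon$.

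A *trial* at $i$ is a Hamiltonian $V$ with the following properties:

- It has at most $dc_{\rm gr}\ell^D$ terms, and at most $d$ on each qubit.
- Its terms belong to $\mathcal C$ and lie in the radius-$\ell$ ball about $i$ in $\mathcal C$.
- Its coefficients lie in $\theta\epsilon\mathbb Z\cap[-\epsilon,\epsilon]$.

Given a trial, put $Z_0=\{i\}\cup\mathrm{supp}\,V$, and let $W$ be the $\ell$-neighborhood of $Z_0$ in $\Gamma_G$. For each probe at $i$ and each $P\in\mathcal C$, use (12) to estimate

$$\rho\big((T_{G^i}+T_{G_W+V}-T_{G_W})[P]\big)\tag{17}$$

to error $\theta\epsilon$. Only those $P$ that meet $W\cup\mathcal N_i$ need attention, since (17) vanishes otherwise.

Select the trial $V^{(i)}$ that minimizes the largest modulus of its estimates. For each $P$, let $i$ be its least qubit, and take $G_P+V_P^{(i)}$ as the new coefficient. Set this coefficient to zero if its modulus is at most $\epsilon/4$.

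**Lemma 4.4.** *For suitable $\ell=\mathrm{poly}(J)$ and $\theta=e^{-\mathrm{poly}(J)}$, the new guess satisfies (10) with $\epsilon/2$, provided that screening succeeds and the estimates are accurate.*

*Proof.* Write $\mathsf s=e^{O(\Omega)}(e^{-\mu\ell/2}+\theta)$, allowing the implied constant to grow from line to line. By (11) and Lemma 3.2(c), each estimate is within $\epsilon\mathsf s$ of $\rho(T_{G+V}[P])$.

**Some trial is good.** Let $\Gamma^*$ consist of $\Gamma_G$ and the strong terms. Then $\Gamma^*\subseteq\Gamma_H\cap\mathcal C$. Let $H^*$ be $G$ plus the strong terms of $\Delta$.

Rounding the strong terms inside the radius-$\ell$ ball about $i$ in $\Gamma^*$ gives a trial $V^*$. Lemma 3.2(b), applied in $\Gamma^*$ and then in $\Gamma_H$, gives

$$\|T_{G+V^*}-T_{H^*}\|+\|T_{H^*}-T_H\|\le\epsilon\mathsf s.$$

By (4), all estimates for $V^*$ are at most $\epsilon\mathsf s$ in modulus. The selected trial $V$ therefore satisfies $|\rho(T_{G+V}[P])|\le\epsilon\mathsf s$ for all $P\in\mathcal C$.

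**Every good trial is accurate at $i$.** Put $Z=B_\ell(Z_0)$, so that $|Z|\le m$, and let $U=\Delta_Z-V$. A term $P$ of $U$ outside $\mathcal C$ has coefficient less than $\theta\epsilon$ in modulus. For such a term,

$$|\rho(T_{G+V}[P])|\le\|T_{G+V}-T_H\|\le\epsilon e^{O(\Omega)}.$$

Summing over all terms gives $|\rho(T_{G+V}[U])|\le\epsilon^2\mathsf s$. Lemma 3.2(b) also gives $\|T_{G+V}-T_{H-U}\|\le\epsilon\mathsf s$. Hence $|\rho(T_{H-U}[U])|\le\epsilon^2\mathsf s$.

Suppose that a term of $U$ acting on $i$ had coefficient at least $\epsilon/8$ in modulus. Apply Proposition 3.3 with threshold $1/8$, with $\Lambda$ the set of all qubits, and with the trivial POVM. For some probe, it gives $\rho(T_{H-U}[U])\ge e^{-O(\Omega)}\epsilon^2$. Choosing $\ell=\mathrm{poly}(J)$ large, and then $\theta=e^{-C\Omega}$, makes this impossible.

Before thresholding, every coefficient is therefore within $\epsilon/8$ of the truth. Thresholding removes all false terms and leaves error at most $3\epsilon/8$. ∎

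### 4.5 Sample and time complexity

**Answering queries.** All nodes of the same size, over all sites, are processed in lockstep. Each round answers one query for every pair of a run and a Pauli $Q$, using fresh copies. A stage has $e^{\mathrm{poly}(J)}w^2$ rounds.

The field $\psi_Q$ depends on at most $s=e^{\mathrm{poly}(J)}w^2$ qubits. Use (12) at rate $\pi=1/(2s+2k)$ to estimate its residual to error $r_0/4$. Return $\psi_Q$ if the estimate exceeds $r_0/2$ in modulus.

For the features, perform the experiment at rate $1/2$ on $N$ copies. For every single-qubit Pauli $P$, form the vector whose entries are $x_P/3$, replaced by zero whenever its qubit lies in an active patch. For each query, form the row with entries

$$2\cdot\mathbf 1[A\text{ is active and no other active patch meets }Q]\,\Big(\frac{o\,\zeta_Ax_Q}{\epsilon}+(1-o)\Big(\frac{x_{O_Q}}{\epsilon}-v_Q\Big)\Big).$$

By (12), the expected correlation of this row with the vectors that make up a feature equals the feature's residual times a positive factor $\Theta(1/q)$.

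The entries of a row are bounded by $e^{\mathrm{poly}(J)}w/\epsilon$, because $|x_{O_Q}|\le2^{O(m_R)}\|O_Q\|$. Only $v_Q$ contributes the factor $w$, and (14) bounds its second moment independently of $w$. By (13) and Hoeffding's inequality,

$$N=e^{\mathrm{poly}(J)}w^{O(1)}q\,\epsilon^{-2}\log(1/\delta')$$

copies ensure each of the following with probability $1-\delta'$:

- A given empirical correlation is accurate to a small constant times $\tau/q$.
- A given row has root mean square at most $e^{\mathrm{poly}(J)}/\epsilon$.

After normalizing the rows, a query is thus a correlation search with threshold

$$\alpha=\epsilon\,e^{-\mathrm{poly}(J)}/q.$$

This threshold does not depend on $w$, so we may choose $w$ from Proposition 4.1. Outputs are verified by direct evaluation, which also gives their signs.

It remains to restrict each row to its own external qubits. Let $e_0$ bound all the sizes $|W\cup\mathcal N_i|$. Independently place each qubit in each of the $k-1$ families with probability $1/(2ke_0)$, never in more than one. A family contains the three vectors of each of its qubits, together with the all-ones vector.

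A row takes part only if none of its non-external qubits has been placed. Any given row and feature appear together with probability at least $\frac12(2ke_0)^{1-k}$. So $O(e_0^k\log(1/\delta'))$ repetitions suffice, all on the same data. Rows are submitted in batches of $n$, and the family size $3n+1$ affects only constants.

*Proof of Theorem 1.1.* Correctness follows from Lemmas 4.3 and 4.4 by induction on the stages.

Each tree has depth $\mathrm{poly}(J)$ and branching at most $e^{\mathrm{poly}(J)}w^2q$. The number of runs and trials per site is therefore at most

$$\mathsf T=(2wq)^{\mathrm{poly}(J)}.$$

A union bound over all estimates and searches requires only $\log(1/\delta')=\mathrm{poly}(J)\log\frac{nw}{\delta\eta}$. A stage then uses

$$e^{\mathrm{poly}(J)}w^{O(1)}q\,\epsilon^{-2}\log\frac n{\delta\eta}$$

copies. The sum over stages is dominated by the last one, where $\epsilon\ge\beta\eta/2$.

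Apart from the searches, all work is $n$ times a polynomial in $\mathsf T$ and the number of copies. In particular, each $O_Q$ acts on only $\mathrm{poly}(J)$ qubits. The number of searches is bounded by such a polynomial as well.

For parts 1 and 2 we have $w=O(1)$. The number of copies is at most $\mathsf N$, and $\mathsf T\le e^{\mathrm{poly}(J)}/\eta\le\mathrm{poly}(\mathsf N)$. For part 3 we have $w\le\mathsf M^{O_\xi(1)}$ and $\mathsf T\le\mathsf M^{\mathrm{poly}_\xi(\beta)}$. In all cases $1/\alpha\le\mathsf M^{O(1)}$, and Proposition 4.1 gives the stated times. ∎

## 5 Searching for correlations

This section proves Proposition 4.1. We suppress factors $\mathrm{poly}(N,1/\alpha,\log(n/\delta))$. An *entry* is a row together with a tuple, and its *size* is the modulus of its correlation.

### 5.1 Quantum search

For each row, run fixed-point Grover search [YLC14] over the $n^{k-1}$ tuples. This takes $n^{(k-1)/2}$ iterations. Run all the searches in lockstep.

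An iteration needs $O(n)$ simultaneous lookups in the table of vectors. Beals et al. [BBG+13] implement $n$ coherent lookups, at arbitrary addresses, in a table of $n$ words of $s$ bits, using $ns\,\mathrm{polylog}(ns)$ gates. Look up the vectors, apply the phase that marks entries of size at least $\alpha$, and undo the lookup. The searches remain independent, and the total cost is $n^{(k+1)/2}$. This proves part 1.

### 5.2 Testing blocks of entries

Partition the rows, and each family, into groups. A *block* consists of one group from each of these $k$ partitions. Suppose every block has at most $g$ entries. The following test adapts [Val15, KKK18].

Choose an even $p$ with $w^{2p}\ge Cg$, and put $h=\lceil C\sqrt g\,\alpha^{-p}\rceil$. Draw two independent lists of $h$ uniform elements of $[N]^{p/2}$. Expand each vector into an $h\times h$ array, whose $(a,a')$ entry is the product of its coordinates along the $a$th element of the first list and the $a'$th element of the second.

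Give every row and every vector an independent random sign, and sum the signed arrays within each group. For each block, let $S$ be the average, over the $h^2$ positions, of the product of its $k$ group sums.

**Lemma 5.1.** *From $O(\log(n/\delta))$ independent repetitions one can flag blocks so that, with probability $1-\delta$, every block with an entry of size at least $\alpha$ is flagged, and every flagged block has an entry of size at least $\alpha/w$.*

*Proof.* The statistic $S$ is a sum over the entries of the block, with pairwise uncorrelated signs. An entry with correlation $\varrho$ contributes the product of two independent estimates of $\varrho^{p/2}$. Each estimate is unbiased and has variance at most $1/h$.

If all sizes are below $\alpha/w$, then

$$\mathbb ES^2\le g\big((\alpha/w)^p+1/h\big)^2\le4\alpha^{2p}/C.$$

Hence $\Pr[|S|\ge\alpha^p/4]\le64/C$.

If some entry has size at least $\alpha$, Chebyshev's inequality shows that its contribution has modulus at least $\alpha^p/4$ with probability at least $1/2$. This contribution is a signed average of $S$ over the $2^k$ choices of that entry's $k$ signs. At least one choice therefore gives $|S|\ge\alpha^p/4$, and so $\Pr[|S|\ge\alpha^p/4]\ge2^{-k-1}$.

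For large $C$ the two probabilities differ by a constant. A Chernoff bound finishes the proof. ∎

The sum for a group of $s$ vectors is a product of an $h\times s$ and an $s\times h$ matrix. All the statistics $S$ form one further matrix product, with inner dimension $h^2$, obtained by splitting the $k$ indices into two sets.

### 5.3 Classical search

**Part 2.** Let $p$ be the largest even integer with $\alpha^{-p}\le n^{1/50}$. If $p=0$, exhaustive search meets the claimed bound.

Otherwise, put $g=2^p$ and take $w$ to be a large constant. Divide the last family into groups of size $g$, and use singletons elsewhere. Then $h^2=O(n^{3/50})$.

Coppersmith [Cop82] multiplies $s\times s^{0.17}$ by $s^{0.17}\times s$ matrices in $s^2\,\mathrm{polylog}\,s$ operations. The block test therefore costs $n^k/g$. Scanning one flagged block per row costs $ng$. Since $g\ge\frac14n^{1/(50\log_2(1/\alpha))}$, part 2 follows.

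**Part 3 for $k\ge3$.** Let $p$ be the least even integer with $\alpha^{-p}\ge n^\xi$, and take $w=C\alpha^{-k/\xi}$. Keep the rows as singletons.

Choose group sizes so that the first $\lceil k/3\rceil$ indices, including the row, have $\Theta(n^{k/3})$ tuples of groups. Do the same for the remaining indices. Then $g=O(n^{k/3})$ and $h^2=n^{k/3+2\xi}$, up to suppressed factors.

Forming the group sums directly costs $nh^2$. The matrix product costs $n^{\omega k/3+O(\xi)}$. Scanning one flagged block per row costs $n^{1+k/3}$. Since $1+k/3\le2k/3\le\omega k/3$, rescaling $\xi$ gives the result.

**Part 3 for $k=2$.** Here we also group the rows, so we must control rows with many large entries. Call the vectors of the single family *columns*. Put $l_*=\lfloor1/\xi\rfloor+1$, and define

$$\alpha_{l_*}=\alpha,\qquad \alpha_{l-1}=\alpha_l^{1+2/\xi}/C.$$

A row is *resolved* once we have found one of its entries of size at least $\alpha_1=\alpha^{O_\xi(1)}$. We maintain the following invariant:

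> After level $l$, every unresolved row has at most $n^{1-l\xi}$ entries of size at least $\alpha_l$.

It is trivial for $l=0$. For $l=l_*$ it proves the result.

At level $l$, keep each column independently with probability $\min\{1,Cn^{l\xi-1}\log(n/\delta)\}$. With high probability, two things happen:

- Every unresolved row keeps at most $s=O(n^\xi\log(n/\delta))$ entries of size at least $\alpha_{l-1}$.
- Every row that would violate the invariant keeps an entry of size at least $\alpha_l$.

It therefore suffices to find all kept entries of size at least $\alpha_l$ in unresolved rows.

Pad the kept columns with zero vectors to make $n$ columns. Divide the unresolved rows into groups of size $n^{1/3}$. Draw two independent uniform partitions of the columns into groups of size $n^{1/3}$.

For each partition, apply Lemma 5.1 with threshold $\alpha_l$ and gap $\alpha_l/\alpha_{l-1}$, taking the least even $p$ with $\alpha_l^{-p}\ge n^\xi$. Here $g=n^{2/3}$ and $h=n^{1/3+\xi}$, up to suppressed factors. The group sums cost $n^{2/3+\omega/3+O(\xi)}$, and the final product costs $n^{2\omega/3+O(\xi)}$.

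Fix a row group. Call a column *heavy* if it has an entry of size at least $\alpha_{l-1}$ with some row of the group. There are at most $sn^{1/3}$ heavy columns. List the at most $sn^{2/3}$ columns flagged in the first partition, and retain those also flagged in the second.

A column that is not heavy is retained only if it shares a group with a heavy column in both partitions. This has probability $O(s^2n^{-2/3})$. The expected number of retained columns is thus $O(s^2n^{1/3})$. Evaluating them against every row of the group finds all the required entries.

Over all row groups, this listing and evaluation has expected cost $O(s^2n^{4/3})$. Restart when it exceeds twice its expectation bound, at most $O(\log(n/\delta))$ times. Since $\omega\ge2$, the total is $n^{2\omega/3+O(\xi)}$. Rescaling $\xi$ completes the proof of Proposition 4.1. ∎

## Appendix A: Locality of the test

*Proof of Lemma 3.2.* The map $T_K$ is bilinear in the operators $\hat A_K(z)$, which have norm $e^{O(\Omega)}$ for $|\mathrm{Im}\,z|\le1$. Suppose that

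$$\|A_{K_1}(u)-A_{K_2}(u)\|\le a\,e^{|u|/8}\quad\text{for all }u.$$

Integrating against $\phi_\Omega$ and $g$ then bounds both $\|T_{K_1}-T_{K_2}\|$ and $\int g\|\hat A^\pm_{K_1}-\hat A^\pm_{K_2}\|$ by $a\,e^{O(\Omega)}$.

(a) Duhamel's formula gives $\|A_{K+V'}(u)-A_K(u)\|\le2|u|\|V'\|$, which is a bound of this form.

(b) Duhamel's formula and Fact 2.2 give

$$\|A_{K+\Delta'}(u)-A_K(u)\|\le Cm\epsilon'e^{|u|/16}\sum_Pe^{-2\mu\,\mathrm{dist}(P,Z)},$$

where $P$ runs over the terms of $\Delta'$. By polynomial growth, the sum is at most $m\,\mathrm{poly}(J)$. If no term lies inside $B_r(Z)$, every distance is at least $r$, and the sum is at most $m\,\mathrm{poly}(J)e^{-\mu r}$.

(c) Put $\bar V=V/\|V\|$, and for real $x$ define

$$\Phi(x)=T_{K'+x\bar V}-T_{K'_\Lambda+x\bar V}.$$

Part (b) places no restriction on the operator supported in $Z$. Hence $\|\Phi(x)\|\le e^{O(\Omega)-\mu r}$ uniformly in $x$.

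For any Hermitian $K$ and $j=1,2$, we have $\|\partial_x^jA_{K+x\bar V}(u)\|\le(2|u|)^j$. Hence $\|\Phi''(x)\|\le e^{O(\Omega)}$. Taylor's formula now gives

$$\sup\|\Phi'\|\le2\sqrt{\sup\|\Phi\|\cdot\sup\|\Phi''\|}\le e^{O(\Omega)-\mu r/2}.$$

Integrating from $0$ to $\|V\|$ proves the claim. ∎
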